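\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
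\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dom}{\operatorname{Dom}}

\title[Endpoint estimates on product domains]{Dyadic $\overline\partial$ Homotopy Formulae on Product Domains: Endpoint Sobolev and Optimal H\"older Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a product of bounded Lipschitz planar domains, $C^2$ strongly pseudoconvex domains and smooth convex domains of finite type. We give one $\overline\partial$ homotopy operator on $\Omega$ which, in every degree, preserves $W^{k,p}$ for all $k\in\mathbb Z$ and $1\le p\le\infty$, as well as all the spaces $C^k$ and $C^{k,\alpha}$. On products of smooth planar domains we also prove $L^p$ estimates, $1\le p\le\infty$, for the canonical solution in every degree. The finite type hypothesis cannot be omitted: we construct a smooth bounded convex domain in $\mathbb C^3$ on which the sup-norm estimate for $\overline\partial$ fails.
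\end{abstract}

\maketitle

\section{Introduction}

Our main result extends the theorem of Yao-Zhang \cite[Theorem~1]{YZ} to the endpoints $p=1,\infty$ and to H\"older spaces.

\begin{thm}\label{Thm::Main}
Let $\Omega=\Omega_1\times\dots\times\Omega_m\subset\C^n$, where every factor $\Omega_i\subset\C^{n_i}$ is a bounded domain of one of the following kinds:
\begin{itemize}
\item a Lipschitz domain in $\C$;
\item a $C^2$ strongly pseudoconvex domain, or a $C^{1,1}$ strongly $\C$-linearly convex domain;
\item a smooth convex domain of finite type.
\end{itemize}
There are linear operators $\Pc:\Ss'(\Omega)\to\Ss'(\Omega)$ and $\Hc_q:\Ss'(\Omega;\wedge^{0,q})\to\Ss'(\Omega;\wedge^{0,q-1})$, $1\le q\le n$, with the following properties, where $\Hc_{n+1}=0$.
\begin{enumerate}[(i)]
\item\label{Item::HT} $f=\Pc f+\Hc_1\dbar f$ on $\Ss'(\Omega)$, and $f=\dbar\Hc_qf+\Hc_{q+1}\dbar f$ on $\Ss'(\Omega;\wedge^{0,q})$.
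\item\label{Item::Sob} $\Hc_q:W^{k,p}\to W^{k,p}$ is bounded for all $k\in\Z$ and $1\le p\le\infty$. The same holds for $\Pc$ when $1<p<\infty$.
\item\label{Item::Hold} $\Hc_q$ is bounded on $C^k(\overline\Omega)$ and on $C^{k,\alpha}(\overline\Omega)$ for all integers $k\ge0$ and $0<\alpha<1$. It is also bounded on the Besov spaces $\Bs^s_{pt}(\Omega)$ for all $s\in\R$ and $1\le p,t\le\infty$.
\end{enumerate}
\end{thm}

The symbol $\Ss'(\Omega)$ stands for the extendable distributions; all the spaces are described in Notation~\ref{Note::Basic} and Definition~\ref{Defn::Spaces}. The restriction on $p$ for $\Pc$ is discussed in Remark~\ref{Rmk::P}. Applying the theorem to closed forms gives the following. When $m\ge2$ one cannot gain regularity in general, by the example of Stein and Kerzman (see \cite[Example~3.2]{Zhang}).

\begin{cor}\label{Cor::Dbar}
Let $\Omega$ be as in Theorem~\ref{Thm::Main}, let $1\le q\le n$, and let $\Xs$ be any of the spaces in \ref{Item::Sob} or \ref{Item::Hold}, for instance $L^1$, $L^\infty$, $C^k$ or $C^{k,\alpha}$. If $f\in\Xs(\Omega;\wedge^{0,q})$ and $\dbar f=0$, then $u=\Hc_qf$ satisfies $\dbar u=f$ and $\|u\|_\Xs\le C_\Xs\|f\|_\Xs$.
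\end{cor}

Estimates for $\dbar$ on products go back to Henkin's sup-norm estimate on the bidisk \cite{Henkin}. Sergeev-Henkin \cite{SH} extended it to pseudoconvex polyhedra, so we claim no novelty for the $L^\infty$ case of Corollary~\ref{Cor::Dbar} on polydisks or on products of smooth strongly pseudoconvex domains. See also \cite{Bertrams} for boundary regularity on the polydisk. For $(0,1)$ forms on products of planar domains, Kerzman's sup-norm problem was settled by Yuan \cite{Yuan} and Li \cite{Li}, following \cite{FP,DPZ}, and Li-Long-Luo \cite{LLL} treated Lipschitz factors. In H\"older spaces, Pan-Zhang \cite{PZ} solved the equation in all degrees on products of sufficiently smooth planar domains, with an arbitrarily small loss. For $(0,1)$ forms the loss was removed by Zhang \cite{Zhang} in $\C^2$ and by Loo-Tumanov \cite{LT} on the polydisk. The latter authors indicate that their method should extend to other planar factors.

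The closest work is \cite{YZ}. For the same domains it proves \ref{Item::HT} and the case $1<p<\infty$ of \ref{Item::Sob}, while its H\"older estimates lose an arbitrarily small amount of regularity \cite[Remark~28]{YZ}. We keep the projection $\Pc$ of that paper and change the operators $\Hc_q$. As far as we know, for $m\ge2$ and $q<n$ the H\"older estimate without loss is new as soon as $q\ge2$, or some factor has dimension greater than one, or some factor is only Lipschitz. The $W^{k,1}$ and $W^{k,\infty}$ estimates also appear to be new in this generality, even for $k=0$.

Yao-Zhang point out that $L^p$ estimates with $p\ne2$ for the \emph{canonical} solution, the one orthogonal in $L^2$ to $\ker\dbar$, are open for $q\ge2$ even on the polydisk. A continuous version of our construction proves them. The case $q=1$ is in \cite{Yuan,Li}.

\begin{thm}\label{Thm::Canonical}
Let $\Omega\subset\C^n$ be a product of bounded smooth planar domains. There is a $C>0$ such that for all $1\le q\le n$, $1\le p\le\infty$ and all $\dbar$-closed $f\in (L^2\cap L^p)(\Omega;\wedge^{0,q})$, the canonical solution of $\dbar u=f$ satisfies $\|u\|_{L^p}\le C\|f\|_{L^p}$.
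\end{thm}

Since Theorem~\ref{Thm::Main} claims no gain, one may ask whether its convex factors need to have finite type. That hypothesis cannot be omitted, either here or in \cite{YZ}, even when $m=1$.

\begin{thm}\label{Thm::Counter}
There is a bounded convex domain $\Omega\subset\C^3$ with $C^\infty$ boundary with the following property. Let $\Xs=W^{k,p}$ with $k\ge0$ and $8<p\le\infty$, or let $\Xs$ be a H\"older-Zygmund space $\Cs^s$ with $s>0$. Then for some $\dbar$-closed $f\in\Xs(\Omega;\wedge^{0,1})$ the equation $\dbar u=f$ has no solution in $\Xs(\Omega)$.
\end{thm}

Smooth pseudoconvex domains without $L^\infty$ or $L^p$ estimates were found by Sibony \cite{Sibony}, Berndtsson \cite{Berndtsson} and Forn\ae ss-Sibony \cite{FS}, and Du \cite{Du} recently gave one of finite type. We know of no earlier convex example. Our argument says nothing about convex domains in $\C^2$. It does show that uniform estimates fail on the Cartan domain of type IV in $\C^3$; see Remark~\ref{Rmk::Lie}.

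We now explain the proof of Theorem~\ref{Thm::Main}. On $U\times V$, Yao-Zhang use the operator $H^U\otimes\id+P^U\otimes H^V$, modelled on Nijenhuis-Woolf \cite{NW}. It deforms the identity to the projection first on $U$ and then on $V$. The obstacle at the endpoint is that $P^U$ need not be bounded on $L^\infty$. We cut each deformation into dyadic steps, and perform the $j$-th step on all factors before the next step on any of them. The $j$-th step has norm $O(2^{-j\eps/2})$, while the partly deformed operators on the other factors have norm $O(2^{j\eta})$ for every $\eta>0$. The resulting series converges geometrically. This ordering by scale is analogous to Bony's paraproduct, and to the ordering of the variables by modulus in Henkin's formula on the polydisk (see \cite{LT}).

The argument uses no kernels and assumes no endpoint estimates on the factors.

\begin{thm}\label{Thm::General}
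Let $\Omega_1,\dots,\Omega_m$ be bounded Lipschitz domains and let $0<\eps\le1$. Suppose that each $U\in\{\Omega_1,\dots,\Omega_m\}$ carries linear operators $P,H$ on $\Ss'(U;\wedge^{0,\bullet})$, where $H$ lowers the degree by one, and $P$ maps functions to functions and vanishes in positive degree, such that
\begin{gather}
\id=P+\dbar H+H\dbar,\label{Eqn::HypHT}\\
P:H^{s,p}\to H^{s,p}\ \text{ and }\ H:H^{s,p}\to H^{s+\eps,p}\ \text{ are bounded for all }s\in\R,\ 1<p<\infty.\label{Eqn::HypBdd}
\end{gather}
Then all conclusions of Theorem~\ref{Thm::Main} hold on $\Omega=\Omega_1\times\dots\times\Omega_m$.
\end{thm}

\section{Function Spaces, Lifting and Smoothing}

This section fixes the function spaces and provides two tools. One lets an operator on a factor act on the product, including when $p=1,\infty$. The other is a family of smoothing operators that almost commute with $\dbar$.

\begin{note}\label{Note::Basic}
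In this section $U\subset\R^d$ and $V\subset\R^{d'}$ are bounded Lipschitz domains; then so is $U\times V$. We write $\Ds'(U)$ for the distributions on $U$ and $\Ss'(U)$ for the restrictions to $U$ of tempered distributions. On a complex domain, $\Xs(U;\wedge^{0,q})$ consists of the $(0,q)$ forms with coefficients in $\Xs(U)$, and $\wedge^{0,\bullet}$ indicates the sum over all $q$. We often omit the degree. For an operator, $\|T\|_\Xs$ is its norm from $\Xs$ to $\Xs$. The relation $a\lesssim b$ means $a\le Cb$, with $C$ independent of the functions and of the scale parameters involved.
\end{note}

\begin{defn}\label{Defn::Spaces}
For integers $k\ge0$ and $1\le p\le\infty$, the spaces $W^{\pm k,p}(U)$ are given by the norms
\[
\|f\|_{W^{k,p}}=\Big(\sum_{|\alpha|\le k}\|D^\alpha f\|_{L^p}^p\Big)^{1/p},\qquad
\|f\|_{W^{-k,p}}=\inf\Big\{\Big(\sum_{|\alpha|\le k}\|g_\alpha\|_{L^p}^p\Big)^{1/p}:f=\sum_{|\alpha|\le k}D^\alpha g_\alpha\Big\},
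\]
with maxima when $p=\infty$. The Bessel potential space $H^{s,p}(U)$ and the Besov space $\Bs^s_{pt}(U)$ are the restrictions of the corresponding spaces on $\R^d$, with the quotient norms. We put $\Cs^s=\Bs^s_{\infty\infty}$, so that $\Cs^{k+\alpha}(U)=C^{k,\alpha}(\overline U)$ for $k\ge0$ and $0<\alpha<1$.
\end{defn}

\begin{rem}\label{Rmk::Facts}
We use the following standard facts; see \cite{Rychkov}, \cite[Section~1.11]{Triebel} and \cite[Section~2]{YZ}.
\begin{enumerate}[(i)]
\item $W^{k,p}(U)=H^{k,p}(U)$ for $k\in\Z$ and $1<p<\infty$, and $\Ss'(U)=\bigcup_kW^{k,2}(U)$. For fixed $p$ the spaces $H^{s,p}(U)$ form a complex interpolation scale.
\item\label{Item::BWB} $\Bs^k_{p1}(U)\hookrightarrow W^{k,p}(U)\hookrightarrow\Bs^k_{p\infty}(U)$ for $k\in\Z$ and $1\le p\le\infty$. For $k\ge0$ this follows from the case of $\R^d$ and Stein's extension theorem. For $k<0$, the second embedding follows by extending the $g_\alpha$ by zero. For the first, write an extension of $f$ as $(I-\Delta)^{|k|}g$ with $g\in\Bs^{|k|}_{p1}(\R^d)\subset W^{|k|,p}(\R^d)$.
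\item\label{Item::Interp} $(\Bs^{s_0}_{pt_0}(U),\Bs^{s_1}_{pt_1}(U))_{\theta,t}=\Bs^{(1-\theta)s_0+\theta s_1}_{pt}(U)$ for $s_0\ne s_1$, $0<\theta<1$ and $1\le p,t_0,t_1,t\le\infty$.
\end{enumerate}
\end{rem}

\begin{lem}\label{Lem::Sandwich}
Given $k\in\Z$, $1\le p\le\infty$ and $\eta>0$, there is an $r\in(1,\infty)$ such that
\[
H^{k+\eta,r}(U)\hookrightarrow W^{k,p}(U)\hookrightarrow H^{k-\eta,r}(U).
\]
\end{lem}
\begin{proof}
Choose $r$ with $d\,|\frac1p-\frac1r|<\eta$. As $U$ is bounded, the Sobolev embedding theorem gives $H^{k+\eta,r}(U)\hookrightarrow\Bs^k_{p1}(U)$ and $\Bs^k_{p\infty}(U)\hookrightarrow H^{k-\eta,r}(U)$. Now apply Remark~\ref{Rmk::Facts}~\ref{Item::BWB}.
\end{proof}

Call a linear operator on $\Ss'(U)$ \emph{admissible} if it is bounded on $W^{l,2}(U)$ for every $l\in\Z$. For $f\in\Ds'(U\times V)$ and $\psi\in C_c^\infty(V)$, define $f_\psi\in\Ds'(U)$ by $\langle f_\psi,\varphi\rangle=\langle f,\varphi\otimes\psi\rangle$. The next result replaces \cite[Corollary~12]{YZ}, whose proof uses a Fubini property that requires $1<p<\infty$.

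\begin{prop}[Lifting]\label{Prop::Lift}
If $T$ is admissible, there is a unique linear operator $\Tc$ on $\Ss'(U\times V)$ such that
\begin{equation}\label{Eqn::Lift}
(\Tc f)_\psi=T(f_\psi)\qquad\text{for all }\psi\in C_c^\infty(V).
\end{equation}
For $k\in\Z$ and $1\le p\le\infty$ we have, with a constant $C$ independent of $T$,
\begin{equation}\label{Eqn::LiftBdd}
\|\Tc\|_{W^{k,p}(U\times V)}\le C\max_{|l|\le|k|}\|T\|_{W^{l,p}(U)}.
\end{equation}
\end{prop}
\begin{proof}
Denote the variables by $(u,v)\in U\times V$. For $L\ge0$ we have
\[
\|f_\psi\|_{W^{-L,2}(U)}\lesssim\|f\|_{W^{-L,2}(U\times V)}\|\psi\|_{W^{L,2}(V)}.
\]
By the Schwartz kernel theorem, \eqref{Eqn::Lift} therefore determines a unique $\Tc f\in\Ds'(U\times V)$. It also follows that $\Tc$ commutes with $D_v$, and that $(\Tc f)_\psi$ depends continuously on $f\in W^{-L,2}(U\times V)$.

Define $X^{l,p}$ in the same way as $W^{l,p}(U\times V)$, but using derivatives in $u$ only. It embeds in $W^{-L,2}(U\times V)$ for large $L$. We claim that
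\begin{equation}\label{Eqn::XBdd}
\|\Tc\|_{X^{l,p}}\le\|T\|_{W^{l,p}(U)}.
\end{equation}
Let $E$ run over the nonempty intersections of $V$ with open dyadic cubes of side $2^{-\nu}$, and let $M_\nu$ average in $v$ over each $E$. This operator commutes with $D_u$ and is a contraction on $L^p$, hence on $X^{l,p}$. Its range consists of the step functions $g=\sum_Eg_E\otimes\mathbf 1_E$ with $g_E\in W^{l,p}(U)$. For these,
\[
\|g\|_{X^{l,p}}=\Big(\sum_E|E|\,\|g_E\|_{W^{l,p}(U)}^p\Big)^{1/p},\qquad \Tc g=\sum_E(Tg_E)\otimes\mathbf 1_E.
\]
When $l<0$, one inequality in the norm identity comes from decomposing each $g_E$, and the other from applying $M_\nu$ to a decomposition of $g$. Thus \eqref{Eqn::XBdd} holds on step functions.

Let $g\in X^{l,p}$. If $p<\infty$, then $M_\nu g\to g$ in $X^{l,p}$, so $\Tc M_\nu g$ is a Cauchy sequence in $X^{l,p}$. Its limit is $\Tc g$ by the continuity noted above. If $p=\infty$, then $\Tc M_\nu g\to\Tc g$ in $X^{l,2}$ by the case $p=2$, and the $X^{l,\infty}$ bound passes to the limit by weak-$*$ compactness in $L^\infty$. This proves \eqref{Eqn::XBdd}.

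Finally, for $k\ge0$ the definitions give, with equivalent norms,
\[
W^{k,p}(U\times V)=\{f:D_v^\beta f\in X^{k-|\beta|,p}\text{ for }|\beta|\le k\},\qquad W^{-k,p}(U\times V)=\sum_{|\beta|\le k}D_v^\beta X^{|\beta|-k,p}.
\]
Since $\Tc$ commutes with $D_v$, we obtain \eqref{Eqn::LiftBdd}. The case $p=2$ shows that $\Tc$ preserves $\Ss'(U\times V)$.
\end{proof}

Our smoothing operators are the one-sided mollifiers familiar from Friedrichs' lemma.

\begin{lem}\label{Lem::Smooth}
Let $U$ be a bounded Lipschitz domain in a complex Euclidean space of real dimension $d$. There are linear operators $(S_j)_{j\ge0}$ on $\Ss'(U)$, acting on forms coefficientwise, such that $S_0=0$ and, for $s\in\R$, $1<r<\infty$ and $0\le a\le1$,
\[
\|S_j\|_{H^{s,r}\to H^{s+a,r}}\lesssim2^{ja},\qquad\|\id-S_j\|_{H^{s+a,r}\to H^{s,r}}\lesssim2^{-ja},\qquad\|[\dbar,S_j]\|_{H^{s,r}}\lesssim1.
\]
\end{lem}
\begin{proof}
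Cover $\overline U$ by finitely many balls $B_\nu$, each having an open truncated cone $\Gamma_\nu$ with vertex $0$ such that $(U\cap B_\nu)-\Gamma_\nu\subset U$. Take $\chi_\nu\in C_c^\infty(B_\nu)$ with $\sum\chi_\nu=1$ on $\overline U$, and $\phi_\nu\in C_c^\infty(\Gamma_\nu)$ with integral one. Put $\phi_{\nu,j}=2^{jd}\phi_\nu(2^j\cdot)$, and for $j\ge1$ set
\[
S_jf=\sum_\nu\chi_\nu\cdot(\phi_{\nu,j}*\tilde f)\big|_U,
\]
where $\tilde f$ is any extension of $f$. By the support condition the choice of $\tilde f$ does not matter. On $U$,
\begin{equation}\label{Eqn::Comm}
f-S_jf=\sum_\nu\chi_\nu\cdot(\tilde f-\phi_{\nu,j}*\tilde f),\qquad[\dbar,S_j]f=\sum_\nu\dbar\chi_\nu\wedge(\phi_{\nu,j}*\tilde f).
\end{equation}
The symbols $2^{-ja}(1+|\xi|^2)^{a/2}\hat\phi_\nu(2^{-j}\xi)$ and $2^{ja}(1+|\xi|^2)^{-a/2}(1-\hat\phi_\nu(2^{-j}\xi))$ satisfy Mikhlin's condition uniformly in $j$. Multiplication by a test function is bounded on $H^{s,r}(\R^d)$. The three estimates follow on taking the infimum over $\tilde f$.
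\end{proof}

\section{Dyadic Nijenhuis-Woolf Formulae and the Proof of Theorem~\ref{Thm::General}}

In this section we work under the hypotheses of Theorem~\ref{Thm::General}. We lift operators on forms with the sign convention of \cite{YZ}.

\begin{conv}[Lifting operators on forms]\label{Conv::Lift}
Let $z$ be the variable of $\Omega_i$ and let $w$ collect the other variables of $\Omega$. A form on $\Omega$ is uniquely a sum $\sum_K\omega_K\wedge d\bar w^K$, where $\omega_K$ involves only the differentials $d\bar z$. Let $T$ be an operator on forms on $\Omega_i$ with admissible matrix entries. Its lift $\Tc$ acts on each $\omega_K$ through Proposition~\ref{Prop::Lift} and leaves $d\bar w^K$ in place.
\end{conv}

If $\omega$ has degree $a$, then $\dbar_w(\omega\wedge d\bar w^K)=(-1)^a\sum_\mu\partial_{\bar w_\mu}\omega\wedge d\bar w_\mu\wedge d\bar w^K$. Hence $\dbar_w\Tc=-\Tc\dbar_w$ whenever $T$ lowers the degree by one, as in \cite[Lemma~22]{YZ}. For such $T$ we conclude from \eqref{Eqn::Lift} that
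\begin{equation}\label{Eqn::LiftHT}
\dbar\Tc+\Tc\dbar\ \text{ is the lift of }\ \dbar T+T\dbar,\quad\text{provided the latter is admissible.}
\end{equation}

On each factor, with $S_j$ from Lemma~\ref{Lem::Smooth}, define
\begin{equation}\label{Eqn::DefAQ}
A_j:=S_jH,\qquad Q_j:=\id-\dbar A_j-A_j\dbar,\qquad j\ge0.
\end{equation}
Thus $A_0=0$ and $Q_0=\id$. These operators are admissible by Lemma~\ref{Lem::Key} below. We write $\Ac_j^{(i)},\Qc_j^{(i)},\Pc^{(i)},\Hc^{(i)}$ for the lifts of $A_j,Q_j,P,H$ from $\Omega_i$ to $\Omega$.

\begin{thm}[Dyadic product formula]\label{Thm::Dyadic}
The series
\begin{equation}\label{Eqn::DefH}
\Hc:=\sum_{j=1}^\infty\sum_{i=1}^m\Qc_j^{(1)}\cdots\Qc_j^{(i-1)}\big(\Ac_j^{(i)}-\Ac_{j-1}^{(i)}\big)\Qc_{j-1}^{(i+1)}\cdots\Qc_{j-1}^{(m)}
\end{equation}
converges absolutely in the operator norm of $W^{k,p}(\Omega;\wedge^{0,\bullet})$ for all $k\in\Z$ and $1\le p\le\infty$. With $\Pc:=\Pc^{(1)}\cdots\Pc^{(m)}$ we have $\id=\Pc+\dbar\Hc+\Hc\dbar$ on $\Ss'(\Omega;\wedge^{0,\bullet})$.
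\end{thm}

\begin{rem}
If one puts $S_j=\id$ for all $j\ge1$, only the terms with $j=1$ remain, and \eqref{Eqn::DefH} becomes the operator $\sum_i\Pc^{(1)}\cdots\Pc^{(i-1)}\Hc^{(i)}$ of \cite{YZ}.
\end{rem}

The proof rests on two estimates on a single factor.

\begin{lem}\label{Lem::Key}
On each factor, for every $k\in\Z$, $1\le p\le\infty$ and $0<\eta\le\eps$,
\[
\|H-A_j\|_{W^{k,p}}\lesssim2^{-j\eps/2},\qquad\|Q_j\|_{W^{k,p}}\lesssim2^{j\eta},\qquad j\ge0.
\]
\end{lem}
\begin{proof}
With $r$ from Lemma~\ref{Lem::Sandwich}, the operator $H-A_j=(\id-S_j)H$ factors as
\[
W^{k,p}\hookrightarrow H^{k-\eps/4,r}\xrightarrow{\ H\ }H^{k+3\eps/4,r}\xrightarrow{\id-S_j}H^{k+\eps/4,r}\hookrightarrow W^{k,p}.
\]
The first estimate follows from \eqref{Eqn::HypBdd} and Lemma~\ref{Lem::Smooth}. For the second, \eqref{Eqn::HypHT} gives
\[
\id-Q_j=S_j(\dbar H+H\dbar)+[\dbar,S_j]H=S_j(\id-P)+[\dbar,S_j]H.
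\]
Choose a new $r$ with $H^{k+\eta/2,r}\hookrightarrow W^{k,p}\hookrightarrow H^{k-\eta/2,r}$. As maps from $H^{k-\eta/2,r}$ to $H^{k+\eta/2,r}$, the operator $S_j(\id-P)$ has norm $O(2^{j\eta})$, and $[\dbar,S_j]H$ has norm $O(1)$ because $\eta\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Dyadic}]
By Proposition~\ref{Prop::Lift}, the bounds of Lemma~\ref{Lem::Key} hold for the lifts on $W^{k,p}(\Omega)$. Take $\eta=\eps/(4m)$. The $(j,i)$ term of \eqref{Eqn::DefH} then has norm
\[
\lesssim2^{j(m-1)\eta}\,2^{-j\eps/2}\le2^{-j\eps/4}.
\]
This proves the convergence. The sums taken in different spaces agree as distributions, so $\Hc$ is defined on $\Ss'(\Omega;\wedge^{0,\bullet})$.

Write $\{\dbar,\Tc\}=\dbar\Tc+\Tc\dbar$. By \eqref{Eqn::LiftHT},
\[
\Qc_j^{(i)}=\id-\{\dbar,\Ac_j^{(i)}\},\qquad\Pc^{(i)}=\id-\{\dbar,\Hc^{(i)}\}.
\]
Since $\dbar^2=0$, all these operators commute with $\dbar$. Put $\Pi_j=\Qc_j^{(1)}\cdots\Qc_j^{(m)}$. Applying $\{\dbar,\cdot\}$ to the inner sum in \eqref{Eqn::DefH} gives
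\[
\sum_{i=1}^m\Qc_j^{(1)}\cdots\Qc_j^{(i-1)}\big(\Qc_{j-1}^{(i)}-\Qc_j^{(i)}\big)\Qc_{j-1}^{(i+1)}\cdots\Qc_{j-1}^{(m)}=\Pi_{j-1}-\Pi_j.
\]
So the partial sum $\Hc_{\le J}$ over $j\le J$ satisfies $\{\dbar,\Hc_{\le J}\}=\id-\Pi_J$. The same telescoping yields $\Pi_J-\Pc=\{\dbar,\Rc_J\}$, where
\[
\Rc_J=\sum_{i=1}^m\Pc^{(1)}\cdots\Pc^{(i-1)}\big(\Hc^{(i)}-\Ac_J^{(i)}\big)\Qc_J^{(i+1)}\cdots\Qc_J^{(m)}.
\]
Therefore $\id-\Pc=\{\dbar,\Hc_{\le J}+\Rc_J\}$ for every $J$. The $\Pc^{(i)}$ are bounded on $W^{k,2}(\Omega)$, so $\|\Rc_J\|_{W^{k,2}}\lesssim2^{-J\eps/4}$ for each $k$. Given $f\in\Ss'(\Omega;\wedge^{0,\bullet})$, choose $k$ with $f,\dbar f\in W^{k,2}$ and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::General}]
Let $\Hc_q$ be the restriction of $\Hc$ to $(0,q)$ forms. The operator $\Hc$ lowers the degree by one and $\Pc$ vanishes in positive degree. Thus Theorem~\ref{Thm::Dyadic} gives \ref{Item::HT} and the bounds for $\Hc_q$ in \ref{Item::Sob}. The bounds for $\Pc$ follow from \eqref{Eqn::HypBdd} and Proposition~\ref{Prop::Lift}.

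By Remark~\ref{Rmk::Facts}~\ref{Item::BWB}, $\Hc:\Bs^k_{p1}\to\Bs^k_{p\infty}$ is bounded for all $k\in\Z$ and $1\le p\le\infty$. Real interpolation between integers $k_0<s<k_1$ gives the boundedness on $\Bs^s_{pt}$, and in particular on $C^{k,\alpha}(\overline\Omega)$. Lastly, $\Hc$ preserves $C^\infty(\overline\Omega)=\bigcap_kW^{k,\infty}(\Omega)$. Hence it preserves the closure of this space in $W^{k,\infty}(\Omega)$, which is $C^k(\overline\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{Thm::Main}}

It remains to supply the operators on the factors. We quote them from Yao and Yao-Zhang.

\begin{prop}[\cite{YaoConvex,YaoC2,YZ}]\label{Prop::Factors}
A bounded domain $U$ carries operators $P,H$ as in Theorem~\ref{Thm::General}, satisfying \eqref{Eqn::HypHT} and \eqref{Eqn::HypBdd}, in each of the following cases:
\begin{enumerate}[(a)]
\item $U\subset\C$ is Lipschitz, and $\eps=1$;
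\item $U$ is $C^2$ strongly pseudoconvex or $C^{1,1}$ strongly $\C$-linearly convex, and $\eps=1/2$;
\item $U$ is smooth and convex of finite type $M$, and $\eps=1/M$.
\end{enumerate}
\end{prop}

Case (a) is \cite[Proposition~24]{YZ}. Case (b) is \cite[Theorem~1.1]{YaoC2}; see also \cite[Proposition~25]{YZ} and the comment after it. In case (c), the operator $H$ and its bound are in \cite[Theorem~1.1]{YaoConvex}, and the bound for $P$ is \cite[Theorem~29]{YZ}. Where these sources state a bound for integer $s$ only, complex interpolation gives all real $s$.

\begin{proof}[Proof of Theorem~\ref{Thm::Main} and Corollary~\ref{Cor::Dbar}]
Apply Theorem~\ref{Thm::General} with the smallest of the numbers $\eps$ that Proposition~\ref{Prop::Factors} assigns to the factors. If $\dbar f=0$, the homotopy formula reads $f=\dbar\Hc_qf$.
\end{proof}

\begin{rem}[The projection at the endpoint]\label{Rmk::P}
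Any $\Pc$ satisfying \ref{Item::HT} is a projection onto holomorphic functions. On the unit disk no such operator is bounded on $L^\infty$. Otherwise, composing with the Poisson integral would give a bounded projection from $L^\infty$ of the circle onto $H^\infty$, and it is classical that none exists. The projections for $m\ge2$ fare no better, as one sees on the polydisk by restricting to functions of one variable.
\end{rem}

\section{Canonical Solutions and the Proof of Theorem~\ref{Thm::Canonical}}

Here the heat semigroup takes the place of the operators $S_j$. The splitting of the complex Laplacian on a product is well known (see \cite{Chakrabarti}), and we verify the identities that we need. Our use of gradient bounds for the heat kernel parallels the use of Green's function in \cite{DPZ,Li}.

Let $U\subset\C$ be bounded and smooth, and normalize $|d\bar z|=1$. On $L^2(U;\wedge^{0,\bullet})$ let $\Box=\dbar\dbar^*+\dbar^*\dbar$. The orthogonal projection $B$ onto $\ker\Box$ is the Bergman projection on functions and is zero on $(0,1)$ forms. Let $\pi_0$ be the projection onto degree zero. For $t>0$ put $\ell(t)=\log(2+1/t)$ and
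\[
E_t=e^{-t\Box},\qquad K_t=\dbar^*E_t,\qquad G_t=E_t-B,\qquad Z_t=\pi_0(\id-G_t).
\]
By the spectral theorem, on forms smooth up to the boundary we have
\begin{equation}\label{Eqn::HeatId}
E_t\dbar=G_t\dbar=\dbar E_t=K_t^*,\qquad K_t\dbar=K_{t/2}K_{t/2}^*=\tfrac d{dt}Z_t,\qquad\dbar K_t+K_t\dbar=-\tfrac d{dt}E_t.
\end{equation}
Also $Z_t\dbar=0$. In the strong operator topology of $L^2$, we have $Z_t\to B$ as $t\to0$ and $E_t\to B$ as $t\to\infty$.

\begin{lem}\label{Lem::Heat}
There is a $c>0$ such that, uniformly in $1\le p\le\infty$ and $t>0$,
\[
\|K_t\|_{L^p}+\|K_t^*\|_{L^p}\lesssim t^{-1/2}e^{-ct},\qquad\|G_t\|_{L^p}+\|Z_t\|_{L^p}\lesssim\ell(t).
\]
The same bounds hold when these operators act in one variable of a product.
\end{lem}
\begin{proof}
We have $\dbar^*(g\,d\bar z)=-\partial_zg$ with domain $g\in W_0^{1,2}(U)$. So on $(0,1)$ forms $\Box$ is $-\frac14\Delta$ with Dirichlet boundary condition. Its heat kernel $h_t$ satisfies
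\[
|\nabla_zh_t(z,w)|\lesssim t^{-3/2}e^{-c|z-w|^2/t},\qquad0<t\le1,
\]
by \cite[Chapter~IV, Theorem~16.3]{LSU}. As the first Dirichlet eigenvalue is positive, we also have $0\le h_t\lesssim e^{-ct}$ for $t\ge\frac12$.

Define the Schur norm of a kernel $k$ as the larger of $\sup_z\int|k(z,w)|dw$ and $\sup_w\int|k(z,w)|dz$. It is submultiplicative, invariant under adjoints, and dominates every $L^p$ operator norm, also in the presence of parameters. Using $K_t=K_{1/2}E_{t-1/2}$ for $t>1$, we see that $K_t$ and $K_t^*$ have Schur norm $O(t^{-1/2}e^{-ct})$. Consequently
\[
G_t=\int_t^\infty\Box E_s\,ds=\int_t^\infty\big(K_{s/2}K_{s/2}^*+K_{s/2}^*K_{s/2}\big)ds
\]
has Schur norm $\lesssim\int_t^\infty s^{-1}e^{-cs}ds\lesssim\ell(t)$. The bound for $Z_t$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Canonical}]
A superscript $l$ means that an operator acts in $z_l$, with the signs of Convention~\ref{Conv::Lift}, and we write $\dbar=\sum_l\dbar_l$. Operators in different variables anticommute if both have odd degree, and commute otherwise.

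Forms whose coefficients are polynomials in $z,\bar z$ are dense in $\Dom\dbar\subset L^2(\Omega;\wedge^{0,\bullet})$ for the graph norm. Indeed, apply Lemma~\ref{Lem::Smooth} on $\Omega$. By \eqref{Eqn::Comm} and $\sum\dbar\chi_\nu=0$, we have $S_jg\to g$ in the graph norm. Each $S_jg$ is a limit of polynomial forms in $C^1(\overline\Omega)$.

Set $\Ec_t=\prod_lE_t^l$ and $\Kc_t=\sum_iK_t^i\prod_{l\ne i}E_t^l$. By \eqref{Eqn::HeatId},
\[
\Kc_t^*=\Ec_t\dbar,\qquad\dbar\Kc_t+\Kc_t\dbar=-\tfrac d{dt}\Ec_t
\]
on polynomial forms, and hence on $\Dom\dbar$. Since $\|\Kc_t\|_{L^2}\lesssim t^{-1/2}e^{-ct}$, the integral $u=\int_0^\infty\Kc_tf\,dt$ converges in $L^2$. The first identity shows that $u\perp\ker\dbar$. The second gives $\dbar u=f-B^1\cdots B^nf=f$. Thus $u$ is the canonical solution, and it suffices to prove
\begin{equation}\label{Eqn::KtGoal}
\|\Kc_tf\|_{L^p}\lesssim t^{-1/2}\ell(t)^{2n}e^{-ct}\|f\|_{L^p}.
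\end{equation}

Substituting $E_t=G_t+B$, we write $\Kc_t$ as a sum, over $i$ and subsets $A\subset\{1,\dots,n\}\setminus\{i\}$, of terms $L_tB^A$, where
\[
L_t=K_t^i\prod_{l\notin A\cup\{i\}}G_t^l,\qquad B^A=\prod_{a\in A}B^a.
\]
Fix $i$ and $A$. To remove the Bergman projections, put
\[
Z_t^A=\prod_{a\in A}Z_t^a,\qquad R_t=\sum_{a\in A}\int_0^t\Big(\prod_{l\in A\setminus\{a\}}Z_s^l\Big)K_s^a\,ds.
\]
Integrate $\frac d{ds}Z_s^A$ over $(0,t)$, using \eqref{Eqn::HeatId} and $Z_s^l\dbar_l=0$. On polynomial forms this gives $Z_t^A-B^A=R_t\sum_{a\in A}\dbar_a$. Since $L_t$ and $R_t$ anticommute,
\begin{equation}\label{Eqn::RemoveB}
L_tB^A=L_tZ_t^A-L_tR_t\dbar-\sum_{l\notin A}R_tM_{t,l},\qquad M_{t,l}:=L_t\dbar_l.
\end{equation}
By \eqref{Eqn::HeatId}, $M_{t,l}$ arises from $L_t$ by replacing its factor in $z_l$ with $K_{t/2}K_{t/2}^*$ if $l=i$, and with $K_t^*$ if $l\ne i$. In particular it extends to a bounded operator on $L^2$, and \eqref{Eqn::RemoveB} extends by density to $\Dom\dbar$. Lemma~\ref{Lem::Heat} gives
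\[
\|L_tZ_t^A\|_{L^p}\lesssim t^{-1/2}\ell(t)^ne^{-ct},\qquad\|R_t\|_{L^p}\lesssim t^{1/2}\ell(t)^n,\qquad\|M_{t,l}\|_{L^p}\lesssim t^{-1}\ell(t)^ne^{-ct}.
\]
Applying \eqref{Eqn::RemoveB} to $f$ and using $\dbar f=0$, we obtain \eqref{Eqn::KtGoal}.
\end{proof}

\section{The Light Cone and the Proof of Theorem~\ref{Thm::Counter}}

We first obtain a lower bound on the tube over the light cone, and then place rescaled copies of this model in one smooth convex domain. The use of a Cauchy integral as the obstruction, and of models at infinitely many scales, follows Sibony \cite{Sibony} and Berndtsson \cite{Berndtsson}. Sums of waves with frequencies along the light cone are familiar from the study of Bergman projections on tube domains \cite{BBGR}.

For $w\in\C^3$ write $x=\re w$ and $W=\begin{pmatrix}w_1&w_2\\w_2&w_3\end{pmatrix}$. The function
\[
\sigma(x_1,x_2)=\max_{0\le t\le1}(2tx_2-t^2x_1)
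\]
is convex, nonnegative and Lipschitz, and it vanishes when $x_1\ge0\ge x_2$. For a positive integer $N$ put $\delta=N^{-2}$ and
\[
U_N=\big\{w\in\C^3:|w|<11,\ \re W-\tfrac\delta2I\text{ is positive definite}\big\}.
\]
Testing the matrix on the vectors $(-t,1)$ shows that $x_3>\sigma(x_1,x_2)+\delta/2$ on $U_N$.

Fix $0<\theta<1$, and a function $\chi\in C_c^\infty(\{\zeta\in\C:|\zeta-\theta|<\theta/2\})$ that depends only on $|\zeta-\theta|$ and has integral one. Consider the $\dbar$-closed form
\[
f_N=\sum_{a=1}^N\exp\big(-N^2w_3+2aNw_2-a^2w_1\big)\,\chi(w_1)\,d\bar w_1.
\]

\begin{prop}\label{Prop::Model}
Let $N^2>4/\theta$. The following hold with constants independent of $N$.
\begin{enumerate}[(i)]
\item\label{Item::Upper} $|D^\alpha f_N(w)|\lesssim N^{2|\alpha|}e^{-N^2(x_3-\sigma(x_1,x_2))}$ on $\C^3$, for each $\alpha$.
\item\label{Item::Lower} If $\dbar u=f_N$ on $U_N$ and $2\le p\le\infty$, then $\|u\|_{L^p(U_N)}\gtrsim N^{\frac{1-\theta}2-\frac6p}$.
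\end{enumerate}
\end{prop}
\begin{proof}
\ref{Item::Upper}: On $\supp f_N$ we have $x_1>\theta/2$. If the maximum defining $\sigma$ is attained at $t_*$, then $2tx_2-t^2x_1\le\sigma-x_1(t-t_*)^2$ for $0\le t\le1$. Taking $t=a/N$, we bound the $a$-th exponential by $e^{-N^2(x_3-\sigma)}e^{-\theta(a-Nt_*)^2/2}$. The second factor has bounded sum over $a$, and each derivative costs a factor $O(N^2)$.

\smallskip\noindent\ref{Item::Lower}: The solution $u$ is smooth, and holomorphic off $\supp f_N$. Let $R=[0,2]+i[-2,2]$, $Y=\{y\in\R^2:|y|\le5\}$ and $t_a=a/N$. For $0\le a\le N$ define
\[
\gamma_a(\zeta,y)=\big(\zeta+\delta,\ t_a\zeta+iy_1,\ t_a^2\zeta+\delta+iy_2\big),\qquad(\zeta,y)\in R\times Y.
\]
At these points $\re W\ge\delta I$, and the ball of radius $\delta/4$ about each of them lies in $U_N$. If $\zeta\in bR$, this ball misses $\supp f_N$, because $\delta<\theta/4$. A given point of $\C^3$ lies in the ball only for a set of $(\zeta,y)\in bR\times Y$ of three-dimensional measure $O(\delta^3)$. The balls have volume comparable to $\delta^6$, so the sub-mean value inequality gives
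\begin{equation}\label{Eqn::Trace}
\|u\circ\gamma_a\|_{L^p(bR\times Y)}\lesssim\delta^{-3/p}\|u\|_{L^p(U_N)}=N^{6/p}\|u\|_{L^p(U_N)},\qquad0\le a\le N.
\end{equation}

Choose $\psi\in C_c^\infty(\{|y|<2\})$ with $\int\psi=1$ and $\int e^{2i\mu y_1}\psi(y)dy=0$ for all integers $\mu\ne0$. The average of the translates of a narrow bump function over $[-\frac\pi2,\frac\pi2]\times\{0\}$ has these properties. For $1\le a\le N$ set
\[
v_a(\zeta)=\int u(\gamma_a(\zeta,y))\,e^{i(N^2y_2-2aNy_1)}\psi(y)\,dy.
\]
At $\gamma_a(\zeta,y)$, the $a'$-th exponent in $f_N$ equals $-(a-a')^2\zeta-1-t_{a'}^2-i(N^2y_2-2a'Ny_1)$. Since $\gamma_a$ is holomorphic in $\zeta$, the choice of $\psi$ gives
\[
\partial_{\bar\zeta}v_a=e^{-1-t_a^2}\chi(\zeta+\delta).
\]
The right side is supported in the interior of $R$. Let $h(\zeta)=\exp(\frac18(\zeta-2)^2\log N)$. By Stokes' theorem and the mean value property of $h$,
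\[
\int_{bR}hv_a\,d\zeta=2ie^{-1-t_a^2}h(\theta-\delta).
\]
We have $h(\theta-\delta)\ge N^{(1-\theta)/2}$. Moreover $|h|\le N^{1/2}$ on the left side of $R$, and $|h|\le1$ on the other three sides. Together with \eqref{Eqn::Trace} this yields
\begin{equation}\label{Eqn::TwoConst}
N^{(1-\theta)/2}\lesssim N^{1/2}\int_{-2}^2|v_a(is)|\,ds+N^{6/p}\|u\|_{L^p(U_N)}.
\end{equation}

On the left side of $R$ all the $v_a$ test the same function, since $\gamma_a(is,y)=\gamma_0(is,y+(t_as,t_a^2s))$. Precisely,
\[
|v_a(is)|=\Big|\int_Yu(\gamma_0(is,y))e^{iN^2y_2}e_a(y)\,dy\Big|,\qquad e_a(y)=e^{-2iaNy_1}\psi(y_1-t_as,y_2-t_a^2s).
\]
Two integrations by parts give $|\langle e_a,e_{a'}\rangle_{L^2}|\lesssim(1+|a-a'|)^{-2}$, uniformly in $|s|\le2$. So the Gram matrix of the $e_a$ is bounded on $\ell^2$, and
\[
\frac1N\sum_{a=1}^NN^{1/2}|v_a(is)|\le\Big(\sum_{a=1}^N|v_a(is)|^2\Big)^{1/2}\lesssim\|u(\gamma_0(is,\cdot))\|_{L^2(Y)}.
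\]
Average \eqref{Eqn::TwoConst} over $a$, and use $p\ge2$ and \eqref{Eqn::Trace} for $\gamma_0$. We get $N^{(1-\theta)/2}\lesssim N^{6/p}\|u\|_{L^p(U_N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Counter}]
\emph{The domain.} For $j\ge1$ let $r_j=100^{-j}$, $N_j=2^{j^2}$ and $\delta_j=N_j^{-2}$. Convolving $\sigma$ with an even nonnegative mollifier of small radius (less than $1/2$), we obtain a smooth convex $\sigma_j$ with $\sigma\le\sigma_j\le\sigma+\delta_j/4$. Put
\[
\Phi_j(x_1,x_2)=\eps_j\,\sigma_j(x_1/r_j+1,\ x_2/r_j-1).
\]
This function is convex and nonnegative, and it vanishes on the disk of radius $r_j/2$ about $0$. Choose $0<\eps_j\le r_j$ inductively, so small that the $C^j$ norm of $\Phi_j$ on the disk of radius $j$ is at most $2^{-j}\eps_l\delta_l/4$ for all $l<j$. Then $\Phi=\sum_j\Phi_j$ is smooth and convex, with $\Phi(0)=0$.

Take a smooth convex nondecreasing $\kappa:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,1]$, and set
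\[
\Omega=\{z\in\C^3:\Phi(\re z_1,\re z_2)+\kappa(|z|^2)-\re z_3<0\}.
\]
The defining function is smooth and convex, tends to $+\infty$ at infinity, and is negative at $(0,0,\frac12)$. Hence $\Omega$ is bounded and convex with smooth boundary.

Let $\Psi_j(z)=(z_1/r_j+1,\ z_2/r_j-1,\ z_3/\eps_j)$. We claim that
\begin{equation}\label{Eqn::Incl}
U_{N_j}+(0,0,i\beta)\ \subset\ \Psi_j(\Omega)\ \subset\ \{w:x_3>\sigma(x_1,x_2)\}\qquad\text{for real }|\beta|\le\tfrac1{2\eps_j}.
\end{equation}
The second inclusion holds because $\Phi\ge\Phi_j$ and $\sigma_j\ge\sigma$. For the first, let $w=\Psi_j(z)$ lie in the set on the left. Then $|(z_1,z_2)|<13r_j$ and $|z|<1$. Thus $\kappa$ and the $\Phi_l$ with $l<j$ vanish at $z$, and the $\Phi_l$ with $l>j$ add up to at most $\eps_j\delta_j/4$. Therefore $\Phi+\kappa\le\eps_j(\sigma(x_1,x_2)+\delta_j/2)<\eps_jx_3=\re z_3$.

\smallskip\noindent\emph{Failure of solvability.} If $\Xs=W^{k,p}$, put $s=k$. If $\Xs=\Cs^s$, put $p=\infty$ and fix an integer $k>s$. Since $p>8$, we can fix $\theta$ with $\frac{1-\theta}2>\frac4p$.

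Let $g_j=\Psi_j^*f_{N_j}$ and $\Lambda_j=N_j^2/\eps_j$. Use Proposition~\ref{Prop::Model}~\ref{Item::Upper} and the second inclusion in \eqref{Eqn::Incl}, and integrate first in $\re z_3$. This gives $\|D^\alpha g_j\|_{L^p(\Omega)}\lesssim r_j^{-1}\Lambda_j^{|\alpha|-1/p}$. Hence, by interpolation in the case of $\Cs^s$,
\[
\|g_j\|_\Xs\lesssim r_j^{-1}\Lambda_j^{s-1/p}.
\]
Suppose that every closed form in $\Xs(\Omega;\wedge^{0,1})$ has a solution in $\Xs(\Omega)$. By the open mapping theorem there are $u_j$ with $\dbar u_j=g_j$ and $\|u_j\|_\Xs\lesssim\|g_j\|_\Xs$.

Let $\tau=(0,0,i\pi/\Lambda_j)$ and $\Delta_\tau u=u(\cdot+\tau)-u$. Then $\Delta_\tau g_j=-2g_j$. Let $\Omega_j'$ be the preimage under $\Psi_j$ of the union of the sets $U_{N_j}+(0,0,i\beta)$ with $|\beta|\le1/(4\eps_j)$. For large $j$, \eqref{Eqn::Incl} shows that the segment $[z,z+k\tau]$ lies in $\Omega$ whenever $z\in\Omega_j'$. So $\tilde u_j=(-2)^{-k}\Delta_\tau^ku_j$ solves $\dbar\tilde u_j=g_j$ on $\Omega_j'$. The usual estimate for differences gives
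\[
\|\tilde u_j\|_{L^p(\Omega_j')}\lesssim|\tau|^s\|u_j\|_\Xs\lesssim r_j^{-1}\eps_j^{1/p}N_j^{-2/p}.
\]
On the other hand, $\Psi_j(\Omega'_j)$ contains $\gtrsim1/\eps_j$ disjoint translates $U_{N_j}+(0,0,i\beta)$. Each such translation multiplies $f_{N_j}$ by a unimodular constant, and $\Psi_j^{-1}$ has real Jacobian $r_j^4\eps_j^2$. Applying Proposition~\ref{Prop::Model}~\ref{Item::Lower} on every translate, we find
\[
\|\tilde u_j\|_{L^p(\Omega_j')}\gtrsim(r_j^4\eps_j)^{1/p}N_j^{\frac{1-\theta}2-\frac6p}.
\]
The two bounds imply $N_j^{\frac{1-\theta}2-\frac4p}\lesssim r_j^{-2}=10^{4j}$. Since $N_j=2^{j^2}$, this is false for large $j$.
\end{proof}

\begin{rem}[A Cartan domain]\label{Rmk::Lie}
Henkin-Leiterer and Sergeev raised the question of uniform estimates on the classical Cartan domains; see \cite{DLT}. The answer is negative for $\{Z\in\C^{2\times2}:Z=Z^T,\ \|Z\|<1\}$, which is linearly equivalent to the domain of type IV in $\C^3$.

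Indeed, $W=(I+Z)(I-Z)^{-1}$ maps this domain onto $\{\re W>0\}$, which contains $U_N$ and lies in $\{x_3>\sigma\}$. We have $dW=\frac12(I+W)\,dZ\,(I+W)$. Also $\|I+W\|\le|\det(I+W)|$, since both singular values of $I+W$ are at least one. By Proposition~\ref{Prop::Model}~\ref{Item::Upper}, the pullbacks of the closed forms $\det(I+W)^{-2}f_N$ are uniformly bounded. As $\det(I+W)$ is bounded on $\{|w|<11\}$, part \ref{Item::Lower} shows that every solution has sup-norm $\gtrsim N^{(1-\theta)/2}$.
\end{rem}

\begin{thebibliography}{BBGR04}

\bibitem[BBGR04]{BBGR} D.~B\'ekoll\'e, A.~Bonami, G.~Garrig\'os and F.~Ricci, \emph{Littlewood-Paley decompositions related to symmetric cones and Bergman projections in tube domains}, Proc. London Math. Soc. \textbf{89} (2004), 317--360.

\bibitem[Ber93]{Berndtsson} B.~Berndtsson, \emph{A smooth pseudoconvex domain in $\C^2$ for which $L^\infty$-estimates for $\bar\partial$ do not hold}, Ark. Mat. \textbf{31} (1993), 209--218.

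\bibitem[Bert86]{Bertrams} J.~Bertrams, \emph{Randregularit\"at von L\"osungen der $\bar\partial$-Gleichung auf dem Polyzylinder und zweidimensionalen analytischen Polyedern}, Bonner Math. Schriften \textbf{176} (1986).

\bibitem[Cha10]{Chakrabarti} D.~Chakrabarti, \emph{Spectrum of the complex Laplacian on product domains}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3187--3202.

\bibitem[DLT19]{DLT} R.~X. Dong, S.-Y. Li and J.~N. Treuer, \emph{Sharp pointwise and uniform estimates for $\bar\partial$}, arXiv:1911.12072.

\bibitem[DPZ20]{DPZ} R.~X. Dong, Y.~Pan and Y.~Zhang, \emph{Uniform estimates for the canonical solution to the $\bar\partial$-equation on product domains}, arXiv:2006.14484.

\bibitem[Du26]{Du} Y.-H. Du, \emph{Failure of bounded $\bar\partial$-solvability on pseudoconvex domains of finite type}, arXiv:2611.03127.

\bibitem[FP19]{FP} M.~Fassina and Y.~Pan, \emph{Supnorm estimates for $\bar\partial$ on product domains in $\C^n$}, arXiv:1903.10475.

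\bibitem[FS93]{FS} J.~E. Forn\ae ss and N.~Sibony, \emph{Smooth pseudoconvex domains in $\C^2$ for which the corona theorem and $L^p$ estimates for $\bar\partial$ fail}, Complex Analysis and Geometry, Plenum, 1993, 209--222.

\bibitem[Hen71]{Henkin} G.~M. Henkin, \emph{A uniform estimate for the solution of the $\bar\partial$-problem in a Weil region}, Uspekhi Mat. Nauk \textbf{26} (1971), 211--212.

\bibitem[LSU68]{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[Li22]{Li} S.-Y. Li, \emph{Solving the Kerzman's problem on the sup-norm estimate for $\bar\partial$ on product domains}, arXiv:2211.01507.

\bibitem[LLL]{LLL} S.-Y. Li, S.~Long and J.~Luo, work on $\bar\partial$ estimates on products of Lipschitz planar domains, as reported in \cite[Section~1]{YZ}.

\bibitem[LT23]{LT} Y.~J. Loo and A.~Tumanov, \emph{H\"older regularity of the $\bar\partial$-equation on the polydisc}, arXiv:2301.04484.

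\bibitem[NW63]{NW} A.~Nijenhuis and W.~B. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. \textbf{77} (1963), 424--489.

\bibitem[PZ20]{PZ} Y.~Pan and Y.~Zhang, \emph{H\"older estimates for the $\bar\partial$ problem for $(p,q)$ forms on product domains}, arXiv:2001.03774.

\bibitem[Ryc99]{Rychkov} V.~S. Rychkov, \emph{On restrictions and extensions of the Besov and Triebel-Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. \textbf{60} (1999), 237--257.

\bibitem[SH80]{SH} A.~G. Sergeev and G.~M. Henkin, \emph{Uniform estimates for solutions of the $\bar\partial$-equation in pseudoconvex polyhedra}, Mat. Sb. \textbf{112(154)} (1980), 522--567.

\bibitem[Sib80]{Sibony} N.~Sibony, \emph{Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\bar\partial u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee}, Invent. Math. \textbf{62} (1980), 235--242.

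\bibitem[Tri06]{Triebel} H.~Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\bibitem[Yao24a]{YaoConvex} L.~Yao, \emph{Sobolev and H\"older estimates for homotopy operators of the $\bar\partial$-equation on convex domains of finite multitype}, J. Math. Anal. Appl. \textbf{538} (2024), 128238.

\bibitem[Yao24b]{YaoC2} L.~Yao, \emph{A universal $\bar\partial$ solution operator on nonsmooth strongly pseudoconvex domains}, arXiv:2412.20312.

\bibitem[YZ25]{YZ} L.~Yao and Y.~Zhang, \emph{On $\bar\partial$ homotopy formulae for product domains: Nijenhuis-Woolf's formulae and optimal Sobolev estimates}, arXiv:2502.00925.

\bibitem[Yua22]{Yuan} Y.~Yuan, \emph{Uniform estimates of the Cauchy-Riemann equation on product domains}, arXiv:2207.02592.

\bibitem[Zha21]{Zhang} Y.~Zhang, \emph{Optimal H\"older regularity for the $\bar\partial$ problem on product domains in $\C^2$}, arXiv:2103.04517.

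\end{thebibliography}
\end{document}
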